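\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repA}{Theorem \ref{t:nogo}}
\newtheorem*{repAA}{Corollary \ref{c:nogo}}
\newtheorem*{repB}{Theorem \ref{t:virtual}}
\newtheorem*{repC}{Theorem \ref{t:mirror}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
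\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Mbar}{\overline{M}}

\title{Gromov--Witten theory with higher-dimensional sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract}: Let $X$ be a smooth complex projective variety. Alexeev constructed moduli spaces of stable maps from surfaces to $X$ and suggested that they might lead to higher Gromov--Witten classes. We prove that no such theory can be deformation invariant for all targets. Every smooth projective variety of dimension at least two occurs as the unique representative of a homology class, rigid and unobstructed, while the same class is not effective on a deformation equivalent target. We then show that a theory does exist, in every dimension, for quasimaps from polarized Calabi--Yau pairs to complete intersections. For toric sources we prove a hypergeometric mirror formula.

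\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $\beta\in H_{2k}(X)$. For $k=1$, Gromov--Witten theory attaches to $\beta$ a virtual count of curves. This count is unchanged when $X$ is deformed, and it is the true count when the curves are rigid and unobstructed. This paper concerns the existence of such a count for $k\geq 2$.

\subsection{History}

The problem goes back to Alexeev \cite{Al96}, who in 1994 extended Kontsevich's spaces of stable maps from curves to surfaces and proposed ``higher'' Gromov--Witten classes as a possible application. The moduli theory of the sources is now available in all dimensions \cite{Ko23}. The remaining difficulty is the virtual class. Deformations of a smooth subvariety are governed by the cohomology of its normal bundle, and for $k\geq 2$ the groups in degree two and higher place the problem outside the framework of \cite{BF}.

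There has been progress in several special settings. Jiang--Tseng \cite{JT} treat sources which are iterated fibrations in curves. When the target is a point, Donaldson \cite{Do} outlined a virtual class on the moduli space of stable surfaces, and this was developed by Jiang \cite{Ji22}. Tautological classes on moduli of stable pairs are studied by Alexeev \cite{Al25,Al26} and, for toric pairs, by Han \cite{Han}. In \cite{Ji26}, Jiang discusses the possibility of a virtual class on Alexeev's spaces of stable maps, with the aim of counting surfaces in a projective variety.

\subsection{Quasimaps}

A quasimap to a subvariety $Z\subset\PP^N$ is a line bundle $L$ on the source together with $N+1$ sections satisfying the equations of $Z$. The sections may have common zeros. For curves, the moduli spaces were constructed in \cite{MOP,CKM}.

Two of these spaces are particularly well behaved: genus zero with two markings, and genus one with none. In both cases the log canonical bundle of the source is trivial, so stability forces $L$ to be ample and the positive powers of $L$ have no $H^1$. Heath--Shoemaker \cite{HS} use the first case to prove quantum Lefschetz and quantum Serre duality statements for virtual cycles, and Kim--Lho \cite{KL} use the second to prove a genus-one mirror theorem.

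In higher dimensions the corresponding sources are Calabi--Yau pairs $(S,\Delta)$ with an ample polarization. Examples include K3 surfaces, abelian varieties, toric varieties with their boundary, and Fano manifolds with a smooth anticanonical divisor. We call a quasimap from such a pair \emph{stable} if its base locus contains no log canonical center and no marked point.

\subsection{Results}

Write $\Mbar_k(X,\beta,\nu)$ for the space of stable maps of dimension $k$, class $\beta$ and volume $\nu$ (Definition~\ref{d:maps}). Call a vector bundle \emph{acyclic} if all of its cohomology vanishes. We first answer Alexeev's question in the negative, whatever source one wishes to count.

\begin{repA}
Let $S$ be a smooth projective variety of dimension $k\geq 2$. There exist two smooth polarized families over $\A^1$, with the same fiber $X_0$ over $0$ and with fibers $X_1$ and $X_2$ over $1$, a class $\beta\in H_{2k}(X_0)$, and a number $\nu$, such that:
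\begin{enumerate}
\item the only effective cycle of class $\beta$ on $X_1$ is a copy of $S$ with acyclic normal bundle, and $\Mbar_k(X_1,\beta,\nu)$ is the reduced point given by its inclusion;
\item there is no effective cycle of class $\beta$ on $X_2$.
\end{enumerate}
\end{repA}

\begin{repAA}
For $k\geq 2$ there is no deformation invariant assignment of numbers to the spaces $\Mbar_k(X,\beta,\nu)$ which is zero when the space is empty and nonzero when it consists of one embedding with acyclic normal bundle.
\end{repAA}

Theorem~\ref{t:nogo} is a statement about effective cycles, so the failure is not caused by the choice of compactification. The situation is different if the target is a complete intersection. Fix a \emph{type} $\fM$, that is, an irreducible family of polarized Calabi--Yau pairs together with its degenerations (Definition~\ref{d:type}). Let $V_m$ be the direct image of the $m$th power of the polarization and let $\chi_m$ be its rank.

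\begin{repB}
Let $Z\subset\PP^N$ be a smooth complete intersection of degrees $d_1,\ldots,d_c$. Stable quasimaps of type $\fM$ to $Z$ form a proper Deligne--Mumford stack $Q_\fM(Z)$. It carries a deformation invariant virtual class of dimension
\[
\vd=\dim\fM+(N+1)\chi_1-\sum_j\chi_{d_j},
\]
defined by a perfect obstruction theory relative to $\fM$. Under the inclusion $\iota:Q_\fM(Z)\to Q_\fM(\PP^N)$,
\[
\iota_*[Q_\fM(Z)]^{\vir}=e\Big(\bigoplus_jV_{d_j}\Big)\cap[Q_\fM(\PP^N)].
\]
\end{repB}

A smooth Calabi--Yau subvariety of $Z$ with acyclic normal bundle contributes $1$ to this class (Proposition~\ref{p:normalization}). Thus the three requirements which are incompatible in Corollary~\ref{c:nogo} all hold here.

Finally, we compute invariants when the source is the toric variety of a lattice polytope $P$. Write $|P|$ for the number of lattice points of $P$. Each vertex $v$ gives a descendant series $J^Z_{P,v}(z)$, with values in $H^*(\PP^N)=\Q[h]/(h^{N+1})$ (Definition~\ref{d:J}).

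\begin{repC}
Suppose that
\[
(N+1)\big(|P|-|P'|\big)>\sum_j\big(|d_jP|-|d_jP'|\big)
\]
for every nonempty lattice polytope $P'\subsetneq P$. Then, with products taken over lattice points,
\[
J^Z_{P,v}(z)=\frac{\prod_j\prod_{u\in d_jP}\big(d_jh+\langle u-d_jv,z\rangle\big)}{\prod_{u\in P,\,u\neq v}\big(h+\langle u-v,z\rangle\big)^{N+1}},
\qquad
\int_{[Q_P(Z)]^{\vir}}\kappa_{\vd}=\prod_jd_j^{\,|d_jP|}.
\]
\end{repC}

When $P$ is an interval, the hypothesis says that $Z$ is Fano, and we recover the coefficients of Givental's $I$-function \cite{Gi,CK}. For toric del Pezzo surfaces with any polarization, the hypothesis holds as soon as $\sum d_j^2\leq N$ (Proposition~\ref{p:surfaces}).

\subsection{The role of the hypotheses}

Theorem~\ref{t:nogo} applies to K3 surfaces and abelian varieties, so Theorem~\ref{t:virtual} has no extension to a count of such varieties in arbitrary targets. On the other hand, Theorem~\ref{t:nogo} involves deforming the target, and does not conflict with the constructions for a point in \cite{Do,Ji22}. The Calabi--Yau condition on the source is used twice: it keeps the polarization ample in the limit, and it turns ampleness into vanishing of cohomology. Our virtual class is taken relative to the fundamental class of $\fM$. We do not construct an obstruction theory for $\fM$ itself.

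\section{Preliminaries}

Here we fix notation and state the results from the literature on which the proofs depend. We work over $\C$. Chow groups and homology have rational coefficients, and $\PP(E)$ is the space of lines in $E$.

\subsection{Slopes}\label{s:slopes}

Let $S$ be a smooth projective variety of dimension $k$. Fix a finite morphism $S\to\PP^k$ of degree $\delta$, let $\cO(1)$ be the pullback of the hyperplane bundle, and let $h=c_1(\cO(1))$. Set
\[
\mu(E)=\frac{c_1(E)\cdot h^{k-1}}{\delta\rank E},
\]
so that $\mu(\cO(1))=1$. Let $\mu_{\max}$ and $\mu_{\min}$ be the extreme Harder--Narasimhan slopes. A vector bundle $E$ is \emph{negative} if $\mu_{\max}(E)<0$, or equivalently $\mu_{\min}(E^\vee)>0$.

We use the following standard facts \cite{HL}. Semistability is preserved by finite pullback. The function $\mu_{\min}$ is additive on tensor products, and its value on an extension is at least the smaller of its values on the two ends. A strict lower bound on $\mu_{\min}$ is an open condition in families.

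We also need a result from linear algebra.

\begin{theorem}[\cite{Ki,DW,SV}]\label{t:king}
Let $V\otimes H\to W$ be a linear map of nonzero finite-dimensional vector spaces. Suppose that
\[
\frac{\dim (V'\cdot H)}{\dim W}\geq\frac{\dim V'}{\dim V}
\]
for every subspace $V'\subset V$. Then for some $m_1,m_2>0$ there is a matrix with entries in $H$ which induces an isomorphism $V^{\oplus m_1}\to W^{\oplus m_2}$.
\end{theorem}

The hypothesis is King's semistability for a Kronecker module. It guarantees that some semi-invariant of the corresponding weight is nonzero, and these semi-invariants are spanned by determinants of such matrices.

\subsection{Semi-log canonical pairs}

We follow the terminology of \cite{Ko13,Ko23}, abbreviating (semi-)log canonical to (s)lc. The \emph{lc centers} of an slc pair $(S,\Delta)$ are the irreducible components of $S$ and the images of the lc centers of its normalization, where the conductor is added to the boundary. An effective $\Q$-Cartier divisor $H$ contains no lc center exactly when $(S,\Delta+\varepsilon H)$ is slc for small $\varepsilon>0$. A \emph{divisorial sheaf} is a reflexive sheaf $L$ which is invertible in codimension one. Its reflexive powers are written $L^{[m]}$.

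Throughout, $(C,0)$ is a pointed smooth curve which we shrink freely, $t$ is a local coordinate, and $C^\circ=C\setminus 0$. A projective family of pairs $(\cS,\Theta)\to C$ is \emph{locally stable} if $K_\cS+\Theta$ is $\Q$-Cartier and the fibers are slc. It is \emph{stable} if in addition $K_\cS+\Theta$ is relatively ample. We will use the following facts.

\begin{enumerate}[label=(P\arabic*)]
\item If $(\cS,\Theta)\to C$ is locally stable, then $(\cS,\Theta+S_0)$ is slc. In a projective family of pairs with $\Q$-Cartier relative log canonical class, the slc fibers form an open set \cite[2.3, 4.45]{Ko23}.
\item An isomorphism over $C^\circ$ between stable families extends over $C$. Stable pairs have finite automorphism groups \cite[2.50 and Chapter 8]{Ko23}.
\item Let $(\cS,\Theta)\to C$ be locally stable. Let $D$ be an integral $\Q$-Cartier divisor containing no generic point and no codimension-one singular point of a fiber. Then $\cO_\cS(D)$ is flat with $S_2$ fibers. The coefficient-one part of $\Theta$ is flat with reduced fibers \cite[2.79, 2.82]{Ko23}.
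\item An intersection of lc centers of an lc pair is a union of lc centers. Under a finite crepant morphism of lc pairs, an lc place restricts to a multiple of an lc place \cite[7.5, 2.42]{Ko13}.
\end{enumerate}

In the next three theorems, $(S,\Delta)$ denotes a connected projective slc pair of dimension $k$ with $\Delta$ reduced and $K_S+\Delta\sim_\Q0$. A \emph{polarizing divisor} is an effective, integral, ample $\Q$-Cartier divisor containing no lc center.

\begin{theorem}[{\cite[Theorem 1.7]{Fuj}}]\label{t:fujino}
If $L$ is a divisorial sheaf on $S$ and some $L^{[m]}$ with $m>0$ is an ample line bundle, then $H^i(S,L)=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 7]{KX}}]\label{t:KX}
After a finite base change, a family over $C^\circ$ of pairs $(S,\Delta)$ with polarizing divisor $H$ extends over $C$ so that $K_\cS+\Delta$ and $H$ are $\Q$-Cartier and the central fiber is again such a triple. In particular $(\cS,\Delta+\varepsilon H)\to C$ is stable for small $\varepsilon>0$.
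\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7, Corollary 1.8]{Bi}, \cite{HMX}}]\label{t:birkar}
Given $k$ and the volume $H^k$ of a polarizing divisor, there is a rational $\varepsilon>0$ for which all the pairs $(S,\Delta+\varepsilon H)$ are slc. They form a bounded family of stable pairs. In particular the Cartier index of $K_S+\Delta+\varepsilon H$ is bounded.
\end{theorem}

\subsection{Stable maps}

\begin{definition}[\cite{Al96}]\label{d:maps}
Let $X$ be a smooth projective variety with an ample divisor $A$. Denote by $\Mbar_k(X,\beta,\nu)$ the stack of morphisms $f:\Sigma\to X$, where $\Sigma$ is a connected projective slc variety of pure dimension $k$, the class $K_\Sigma+f^*A$ is ample, and
\[
f_*[\Sigma]=\beta,\qquad (K_\Sigma+f^*A)^k=\nu .
\]
\end{definition}

When $A$ is a large multiple of an ample divisor, the cone theorem shows that the ampleness condition is equivalent to the usual requirement that $K_\Sigma$ be $f$-ample. In a smooth projective family over $\A^1$ we identify the homology of the fibers by parallel transport.

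\section{Negative acyclic bundles}\label{s:bundles}

Throughout this section and the next, $S$ is as in \S\ref{s:slopes} and $k\geq2$. We construct a negative acyclic bundle on $S$, and show that its direct sums contain very negative line bundles with negative quotient. The assumption on $k$ enters through the following lemma. Put $n_e=\binom{e+k}{k}$.

\begin{lemma}\label{l:syzygy}
For all $s,e\geq1$ there is an exact sequence of vector bundles
\[
0\to\cM_{s,e}\to\cO^{\oplus n_e}\to\cO(se)\to0
\]
on $S$. For fixed $s$, $\mu_{\min}(\cM_{s,e})\to0$ as $e\to\infty$.
\end{lemma}

\begin{proof}
On $\PP^k$, the kernel of $H^0(\cO(e))\otimes\cO\to\cO(e)$ is semistable by \cite[Corollary 2.2]{Fl}. Pull this map back by the endomorphism of $\PP^k$ which raises each coordinate to the $s$th power, and then to $S$. The kernel is semistable of slope $-se/(n_e-1)$. This tends to zero because $k\geq2$.
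\end{proof}

\subsection{Existence}

We apply Theorem~\ref{t:king} to a Kronecker module of sections, a device used in \cite{AK}.

\begin{proposition}\label{p:acyclic}
There is a nonzero vector bundle $\cN_0$ on $S$ which is both negative and acyclic.
\end{proposition}

\begin{proof}
Write $\ell(m)=\dim H^0(\cO(m))$, so $\ell(m)\sim\delta m^k/k!$. Choose $b>\max(0,\mu(\omega_S))$ such that $\cO(m)$ has no higher cohomology for $m\geq b$. Choose $s$ with $s^k>\ell(b)$. For $e$ sufficiently large and $b'=b+se$, the following hold:
\begin{enumerate}[label=(\alph*)]
\item the multiplication $H^0(\cO(b))\otimes H^0(\cO(se))\to H^0(\cO(b'))$ is surjective;
\item $\ell(se)/\ell(b')\geq1-1/\ell(b)$;
\item $\ell(b')\geq n_e\,\ell(b)$;
\item $b+\mu_{\min}(\cM_{s,e})>\mu(\omega_S)$.
\end{enumerate}
Here (a) is Serre vanishing, as $\cO(b)$ is globally generated. Items (b) and (c) follow from the growth of $\ell$ and the choice of $s$, and (d) is Lemma~\ref{l:syzygy}.

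The map in (a) satisfies the hypothesis of Theorem~\ref{t:king}. For the whole space $H^0(\cO(b))$ this is (a). A nonzero proper subspace generates a space of dimension at least $\ell(se)$, because $S$ is integral, and so the inequality follows from (b). We obtain $m_1,m_2>0$ and a map
\[
\Phi:\cO(b)^{\oplus m_1}\to\cO(b')^{\oplus m_2}
\]
which is bijective on global sections. This is an open condition on $\Phi$.

By (c), $m_1=m_2\ell(b')/\ell(b)\geq m_2n_e$. Taking $m_2$ copies of the sequence in Lemma~\ref{l:syzygy}, we find a surjection between the same two bundles whose kernel is
\[
\cM_{s,e}(b)^{\oplus m_2}\oplus\cO(b)^{\oplus(m_1-m_2n_e)}.
\]
By (d) this kernel has $\mu_{\min}>\mu(\omega_S)$. Being surjective with such a kernel is also an open condition, so a general $\Phi$ satisfies both.

Let $F$ be the kernel of a general $\Phi$. The long exact sequence shows that $F$ is acyclic. Then $\cN_0=F^\vee\otimes\omega_S$ is acyclic by Serre duality, and $\mu_{\max}(\cN_0)=\mu(\omega_S)-\mu_{\min}(F)<0$.
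\end{proof}

\subsection{Subbundles with negative quotient}

\begin{lemma}\label{l:embed}
For every sufficiently large $a$, there exist $m>0$ and an exact sequence of vector bundles
\[
0\to\cO(-a)\to\cN_0^{\oplus m}\to G\to0
\]
in which $G$ is negative.
\end{lemma}

\begin{proof}
Choose $b$ such that $\cN_0(b)$ is globally generated, and put $F=\cN_0^\vee\otimes H^0(\cN_0(b))$. Then $\mu_{\min}(F)>0$, and the natural map $F\to\cO(b)$ is surjective. Let $F'$ be its kernel. By Lemma~\ref{l:syzygy} there are surjections
\[
F^{\oplus n_e}\to F(e)\to\cO(b+e).
\]
The kernel of the composition is an extension of $F'(e)$ by $F\otimes\cM_{1,e}$. For large $e$, each of these is zero or has positive $\mu_{\min}$. Dualizing gives the result for $a=b+e$.
\end{proof}

\section{Failure of deformation invariance}

We now use the bundles of \S\ref{s:bundles} to build two deformation equivalent projective bundles over $S$, and determine their stable maps in the class of a section.

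\subsection{The two families}

Fix $a>0$ such that Lemma~\ref{l:embed} holds for all integers at least $a$. The $a$th powers of the coordinates of $\PP^k$ have no common zero on $S$, so their Koszul complex
\[
0\to\cK_{k+1}\to\cdots\to\cK_1\to\cK_0\to0,\qquad \cK_i=\cO(-ia)^{\oplus\binom{k+1}{i}},
\]
is exact. It breaks into short exact sequences of vector bundles
\begin{equation}\label{e:koszul}
0\to\cZ_i\to\cK_i\to\cZ_{i-1}\to0,\qquad1\leq i\leq k+1,
\end{equation}
with $\cZ_0=\cO$ and $\cZ_{k+1}=0$. Applying Lemma~\ref{l:embed} to each summand of $\cK_2\oplus\cK_4\oplus\cdots$ and adding the results, we obtain
\begin{equation}\label{e:N}
0\to\cK_2\oplus\cK_4\oplus\cdots\to\cN\to G\to0,
\end{equation}
where $\cN$ is a sum of copies of $\cN_0$ and $G$ is a negative bundle. Define
\[
E_0=G\oplus\bigoplus_{i=0}^k\cZ_i,\qquad E_1=\cO\oplus\cN,\qquad E_2=G\oplus\cK_1\oplus\cK_3\oplus\cdots,
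\]
and let $X_i=\PP(E_i)$. Note that $E_2$ is negative, and that $\cN$ is negative and acyclic.

\begin{lemma}\label{l:families}
For $i=1,2$ there is a smooth projective family over $\A^1$ with fiber $X_0$ over $0$ and fiber $X_i$ elsewhere. The classes $h$ and $\xi=c_1(\cO_{\PP(E_i)}(1))$ extend over the family.
\end{lemma}

\begin{proof}
By \eqref{e:koszul} and \eqref{e:N}, both $E_1$ and $E_2$ have a filtration by subbundles with associated graded $E_0$. The Rees construction gives a bundle on $S\times\A^1$ restricting to $E_0$ over $0$ and to $E_i$ elsewhere. Take its projectivization.
\end{proof}

The summand $\cO\subset E_1$ defines a section $S\subset X_1$ with normal bundle $\cN$. Let $\beta$ be its class, transported to $X_0$ and $X_2$. On all three varieties,
\begin{equation}\label{e:beta}
h^k\cdot\beta=\delta,\qquad\xi h^{k-1}\cdot\beta=0.
\end{equation}
Polarize the families by a combination $A$ of $\xi$ and $h$ which is ample on $X_0$, $X_1$ and $X_2$. Replacing $A$ by any large multiple, we may assume $A_S:=K_S+A|_S$ is ample. Set $\nu=A_S^k$.

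\subsection{Effective cycles and stable maps}

\begin{proposition}\label{p:cycles}
The only effective cycle of class $\beta$ on $X_1$ is $S$. There is none on $X_2$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be such a cycle on $X_i$. By the first equation of \eqref{e:beta}, exactly one component $\Gamma_0$ dominates the base $S$. It has multiplicity one and maps birationally. It therefore corresponds to a saturated rank one subsheaf $F\subset E_i$, which is a subbundle away from codimension two. Restricting over the preimage of a general line in $\PP^k$ gives
\[
\xi h^{k-1}\cdot\Gamma_0=-c_1(F)\cdot h^{k-1}.
\]

Every other component $\Gamma'$ has $\xi h^{k-1}\cdot\Gamma'\geq0$. Indeed, this number is zero unless the image of $\Gamma'$ in $S$ is a divisor, and in that case it is positive because $\xi$ is relatively ample. The second equation of \eqref{e:beta} now gives $\mu(F)\geq0$.

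For $i=2$ this contradicts the negativity of $E_2$. For $i=1$ the projection $F\to\cN$ must vanish, so $F=\cO$ and $\Gamma_0=S$. The cycle $\Gamma-\Gamma_0$ is then effective and homologous to zero, hence zero.
\end{proof}

\begin{proposition}\label{p:maps}
The stack $\Mbar_k(X_1,\beta,\nu)$ is the reduced point given by the inclusion of $S$.
\end{proposition}

\begin{proof}
Let $f:\Sigma\to X_1$ be a point of this stack. By Proposition~\ref{p:cycles}, some component of $\Sigma$ maps birationally onto $S$. Let $\Sigma_1$ be its normalization, $D\subset\Sigma_1$ the conductor of $\Sigma$, and $g:\Sigma_1\to S$ the induced morphism. Since $S$ is smooth, $K_{\Sigma_1}=g^*K_S+R$, where $R$ is effective and contains every $g$-exceptional divisor. The pullback of $K_\Sigma+f^*A$ to $\Sigma_1$ is thus the ample class $A_1=g^*A_S+R+D$. We have
\begin{align*}
0&\geq A_1^k-A_S^k\\
&=(R+D)\cdot\sum_{i=0}^{k-1}A_1^i\,(g^*A_S)^{k-1-i}\\
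&\geq(R+D)\cdot A_1^{k-1}\geq0 .
\end{align*}
The first line holds because the volumes of the components of $\Sigma$ are positive and add up to $\nu=A_S^k$. The third holds because $A_1$ and $g^*A_S$ are nef.

Hence $\Sigma$ is irreducible and $R=D=0$. It follows that $\Sigma$ is normal and that $g$ contracts no divisor. As $S$ is smooth, $g$ is an isomorphism. The inclusion of $S$ has no automorphisms, and its first order deformations are given by $H^0(\cN)=0$.
\end{proof}

\begin{theorem}\label{t:nogo}
Let $S$ be a smooth projective variety of dimension $k\geq 2$. There exist two smooth polarized families over $\A^1$, with the same fiber $X_0$ over $0$ and with fibers $X_1$ and $X_2$ over $1$, a class $\beta\in H_{2k}(X_0)$, and a number $\nu$, such that:
\begin{enumerate}
\item the only effective cycle of class $\beta$ on $X_1$ is a copy of $S$ with acyclic normal bundle, and $\Mbar_k(X_1,\beta,\nu)$ is the reduced point given by its inclusion;
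\item there is no effective cycle of class $\beta$ on $X_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{l:families} with Propositions~\ref{p:cycles} and~\ref{p:maps}.
\end{proof}

\begin{corollary}\label{c:nogo}
For $k\geq 2$ there is no deformation invariant assignment of numbers to the spaces $\Mbar_k(X,\beta,\nu)$ which is zero when the space is empty and nonzero when it consists of one embedding with acyclic normal bundle.
\end{corollary}

\begin{proof}
The number assigned to $X_0$ would be nonzero by the first family and zero by the second.
\end{proof}

\begin{remark}
For $S=\PP^2$ and $a=1$, the bundle $\cK_2=\cO(-2)^{\oplus3}$ is already acyclic, and we may take $G=0$. The counterexample then consists of the two toric fivefolds
\[
X_1=\PP\big(\cO\oplus\cO(-2)^{\oplus3}\big),\qquad X_2=\PP\big(\cO(-1)^{\oplus3}\oplus\cO(-3)\big).
\]
\end{remark}

\section{Quasimaps from Calabi--Yau pairs}

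We turn to the positive results. After defining the stack of sources, we show that stable quasimaps to $\PP^N$ form a proper stack. Quasimaps to a complete intersection are then cut out by a section of a vector bundle.

\subsection{Sources}

Fix integers $k,r\geq1$ and $n\geq0$.

\begin{definition}
A \emph{source} is a tuple $(S,\Delta,p_1,\ldots,p_n,L)$, where
\begin{itemize}
\item $(S,\Delta)$ is a connected projective slc pair of pure dimension $k$, with $\Delta$ reduced (possibly zero) and $r(K_S+\Delta)\sim0$;
\item $p_1,\ldots,p_n$ are points of $S$;
\item $L$ is a divisorial sheaf such that $L^{[m]}$ is an ample line bundle for some $m>0$.
\end{itemize}
A \emph{family of sources} over $B$ consists of a flat proper morphism $\pi:\cS\to B$, a flat closed subscheme $\Delta$, sections $p_i$, and a sheaf $L$, whose fibers are sources. We require the sheaves $L^{[m]}$ and $\omega_\pi^{[r]}(r\Delta)$ to be flat and to commute with base change, and the latter to be the pullback of a line bundle on $B$.
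\end{definition}

Families of sources form an algebraic stack $\fS$, locally of finite type and with separated diagonal. For the data $(\cS,L)$ this is proven in \cite[\S\S3, 5]{AH}. The subscheme $\Delta$ and the sections are parametrized by relative Hilbert schemes. The condition on $\omega_\pi^{[r]}(r\Delta)$ is representable by \cite[Chapter 3]{Ko23}, and the slc condition is open by (P1).

\begin{lemma}\label{l:vanishing}
For $m\geq1$, the sheaf $V_m:=\pi_*L^{[m]}$ is a vector bundle on $\fS$, and its formation commutes with base change.
\end{lemma}

\begin{proof}
The sheaf $L^{[m]}$ is flat, and by Theorem~\ref{t:fujino} it has no higher cohomology on any fiber.
\end{proof}

This lemma plays the part of the vanishing of $H^1$ on chains and cycles of curves in \cite{HS,KL}.

\begin{definition}\label{d:type}
A \emph{type} $\fM$ is the normalization of an integral closed substack of $\fS$, at whose general point $S$ is normal and each $p_i$ is an lc center. We write $\chi_m$ for the rank of $V_m$ on $\fM$.
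\end{definition}

Let $Z\subset\PP^N$ be a smooth complete intersection, defined by forms $F_1,\ldots,F_c$ of degrees $d_1,\ldots,d_c$. We allow $c=0$.

\begin{definition}
A \emph{quasimap of type $\fM$} to $Z$ is a point of $\fM$ together with sections $x=(x_0,\ldots,x_N)$ of $L$, such that $F_j(x)=0$ in $H^0(S,L^{[d_j]})$ for all $j$. Its \emph{base locus} is the set of points at which no $x_i$ trivializes $L$. It is \emph{stable} if the base locus contains no lc center and no marked point. Denote the stack of stable quasimaps by $Q_\fM(Z)$, and evaluation at $p_i$ by $ev_i:Q_\fM(Z)\to Z$.
\end{definition}

\begin{remark}
Let $k=1$. If $\fM$ is the closure of $\PP^1$ with $\Delta=p_1+p_2$ and $L=\cO(e)$, the sources are chains of rational curves with an ample line bundle. By the description of source curves in \cite[\S3]{HS}, $Q_\fM(Z)$ is then the usual quasimap space $Q^{0+}_{0,2}(Z,e)$. In the same way, elliptic curves give $Q^{0+}_{1,0}(Z,e)$.
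\end{remark}

For $a\in\C^{N+1}$ put $x_a=\sum a_ix_i$, and let $H_a$ be its divisor of zeros. There are finitely many lc centers. Hence $x$ is stable if and only if, for some $a$, $H_a$ is a polarizing divisor avoiding the marked points. The same then holds for general $a$, and $x_a$ identifies $L$ with $\cO_S(H_a)$.

\subsection{Properness}

Write $Q=Q_\fM(\PP^N)$, and assume it is nonempty.

\begin{lemma}\label{l:finitetype}
The stack $Q$ is open in the total space of $V_1^{\oplus(N+1)}$ over $\fM$. It is a normal integral Deligne--Mumford stack of finite type, of dimension $\dim\fM+(N+1)\chi_1$.
\end{lemma}

\begin{proof}
At a stable point choose $a$ and $\varepsilon$ such that $(S,\Delta+\varepsilon H_a)$ is slc and $H_a$ avoids the marked points. By (P1) the same holds nearby. This proves openness, and with it normality, integrality and the dimension formula.

An automorphism of a stable quasimap induces an automorphism of the stable pair $(S,\Delta+\varepsilon H_a)$. It is determined by the latter, since it fixes $x_a$. By (P2) the stabilizers are finite, so $Q$ is Deligne--Mumford.

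The volume $H_a^k=L^k$ is constant on $\fM$. By Theorem~\ref{t:birkar}, the triples $(S,\Delta,H_a)$ arising from points of $Q$ form a bounded family. The Cartier index of $H_a$ is bounded as well, because $r(K_S+\Delta)$ is Cartier. The conditions defining a family of sources therefore involve finitely many sheaves. By generic flatness and Noetherian induction, the sources which occur are fibers of finitely many families of sources over bases of finite type. So they lie in a quasi-compact open substack of $\fS$. Since $\fM\to\fS$ is finite, $Q$ is of finite type.
\end{proof}

\begin{lemma}\label{l:separated}
The stack $Q$ is separated.
\end{lemma}

\begin{proof}
Consider two families of stable quasimaps over $C$ and an isomorphism between them over $C^\circ$. Choose $a$ which is general for both central fibers. For small $\varepsilon$, both families $(\cS,\Delta+\varepsilon H_a)$ are stable near $0$, so by (P2) the isomorphism of total spaces extends. It preserves $\Delta$ and $H_a$, and hence extends to $L=\cO(H_a)$. It preserves the $x_i$ and the $p_i$ because it does so over $C^\circ$.
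\end{proof}

To construct limits we take the stable limit of $H_a$. The difficulty is that the other sections may acquire poles along the central fiber. The next two lemmas show that this does not happen for general $a$.

\begin{lemma}\label{l:crepant}
Let $(\cS,\Delta)$ and $(\cS',\Delta')$ be locally stable over $C$, with reduced boundaries, and with log canonical classes which are $\Q$-trivial on every fiber. Suppose they agree over $C^\circ$, where they underlie a family of normal sources. Then $r(K_\cS+\Delta)\sim0$ near $S_0$, and every component of $S_0'$ is an lc place of $(\cS,\Delta+S_0)$.
\end{lemma}

\begin{proof}
Near $S_0$, the divisor $r(K_\cS+\Delta)$ is linearly equivalent to an integral divisor supported on $S_0$. This divisor is numerically trivial over $C$, so it is a rational multiple of the connected fiber $S_0$. The multiple is an integer because $S_0$ is reduced. This proves the first claim, which applies equally to $\cS'$.

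Let $\sigma$ and $\sigma'$ be rational $r$-canonical forms with divisors $-r(\Delta+S_0)$ on $\cS$ and $-r(\Delta'+S'_0)$ on $\cS'$. Their ratio is a function on $C$, so we may assume $\sigma'=t^j\sigma$. The log discrepancies of a divisor $E$ for the two pairs are then related by
\[
a(E,\cS',\Delta'+S'_0)=a(E,\cS,\Delta+S_0)+\frac jr\ord_E(t).
\]
Both pairs are lc by (P1). Taking $E$ to be a component of $S_0$ gives $j\geq0$, and taking a component of $S_0'$ gives $j\leq0$. Hence the two pairs have the same lc places.
\end{proof}

\begin{lemma}\label{l:general}
Let $(\cS,\Delta)\to C$ be locally stable with $\cS$ normal, and let $[x_0:\cdots:x_N]$ be a rational map from $\cS$ to $\PP^N$. For general $a$,
\[
\ord_E(x_i/x_a)\geq0
\]
for every $i$ and every lc place $E$ of $(\cS,\Delta+S_0)$. With the same $a$, this remains true after any finite base change of $C$.
\end{lemma}

\begin{proof}
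Choose a log resolution $Y$ of $(\cS,\Delta+S_0)$ on which the map is a morphism. The center on $Y$ of an lc place is a stratum of the coefficient-one part of the crepant boundary. There are finitely many such strata. If the hyperplane defined by $a$ contains the image of none of them, then $x_i/x_a$ is regular at their generic points. This gives the inequality.

A finite base change induces a finite morphism of total spaces, which is crepant when the central fibers are included in the boundaries. The last claim follows from (P4).
\end{proof}

\begin{proposition}\label{p:proper}
The stack $Q$ is proper.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:finitetype} and~\ref{l:separated}, it is enough to extend, after a finite base change, maps from $C^\circ$ to a fixed dense open substack of $Q$. So we may assume that the sources over $C^\circ$ are normal and that the marked points are lc centers.

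Apply Theorem~\ref{t:KX} to a general member of the linear system to obtain a model $(\cS,\Delta)\to C$. Next choose $a$ which is general in the sense of Lemma~\ref{l:general} for this model, and for which $H_a$ is polarizing on the generic fiber. Apply Theorem~\ref{t:KX} again, now to $H_a$. After a further base change we obtain a stable family $(\cS',\Delta'+\varepsilon H_a)\to C$.

Put $L=\cO_{\cS'}(H_a)$, and extend the sections $p_i$ by properness. By (P3) and Lemma~\ref{l:crepant}, this is a family of sources. The resulting map $C\to\fS$ lifts to $\fM$, because it does so over $C^\circ$ and $\fM\to\fS$ is finite.

By Lemma~\ref{l:crepant}, each component of $S'_0$ is an lc place of the base change of $(\cS,\Delta+S_0)$. By Lemma~\ref{l:general}, the functions $x_i/x_a$ have no poles along these components. As $\cS'$ is normal, the $x_i$ extend to sections of $L$. Their base locus lies in $H_a$, which contains no lc center of the central fiber.

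It remains to check the marked points. The curve $p_i(C)$ and the components of $S_0'$ are lc centers of $(\cS',\Delta'+S'_0)$. By (P4), so is the point $p_i(0)$. The pair $(\cS',\Delta'+S_0'+\varepsilon H_a)$ is lc by (P1), so $H_a$ does not pass through $p_i(0)$. The limit is therefore stable.
\end{proof}

\subsection{The virtual class}

\begin{theorem}\label{t:virtual}
Let $Z\subset\PP^N$ be a smooth complete intersection of degrees $d_1,\ldots,d_c$. Stable quasimaps of type $\fM$ to $Z$ form a proper Deligne--Mumford stack $Q_\fM(Z)$. It carries a deformation invariant virtual class of dimension
\[
\vd=\dim\fM+(N+1)\chi_1-\sum_j\chi_{d_j},
\]
defined by a perfect obstruction theory relative to $\fM$. Under the inclusion $\iota:Q_\fM(Z)\to Q_\fM(\PP^N)$,
\begin{equation}\label{e:lefschetz}
\iota_*[Q_\fM(Z)]^{\vir}=e\Big(\bigoplus_jV_{d_j}\Big)\cap[Q_\fM(\PP^N)].
\end{equation}
\end{theorem}

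\begin{proof}
Put $V=\bigoplus_jV_{d_j}$. By Lemma~\ref{l:vanishing}, $V$ is a vector bundle and $Q_\fM(Z)$ is the zero locus of its section $(F_1(x),\ldots,F_c(x))$ on $Q$. Properness follows from Proposition~\ref{p:proper}.

The map $Q\to\fM$ is smooth, with relative tangent bundle $V_1^{\oplus(N+1)}$. The dual of the complex
\[
V_1^{\oplus(N+1)}\xrightarrow{\ (\partial F_j/\partial x_i)\ }V
\]
is thus a perfect obstruction theory for $Q_\fM(Z)\to\fM$. Its virtual class is the refined Euler class $0_V^![Q]$, see \cite{BF}. This has the stated dimension and satisfies \eqref{e:lefschetz}. Two minimal systems of equations for $Z$ differ by an invertible matrix of forms. Such a matrix induces an automorphism of $V$ over $Q$, so the class does not depend on the equations.

Now let the equations vary over a smooth base $B$. They define a section of $V$ on $Q\times B$, whose zero locus is proper over $B$ and carries the class $0_V^![Q\times B]$. For $b\in B$ we have
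\[
b^!\,0_V^![Q\times B]=0_V^!\,b^![Q\times B]=[Q_\fM(Z_b)]^{\vir},
\]
where the first equality is the commutativity of Gysin maps \cite[Theorem 6.4]{Ful}. This is deformation invariance.
\end{proof}

Invariants of $Z$ are obtained by integrating products of the classes $ev_i^*(\gamma)$, the Chern classes of the $V_m$, and the kappa classes. Following \cite{Al25}, the latter are defined by
\[
\kappa_i\cap\alpha:=\pi_*\big(c_1(L)^{k+i}\cap\pi^*\alpha\big).
\]
We check that unobstructed subvarieties are counted correctly.

\begin{proposition}\label{p:normalization}
Let $S\subset Z$ be a smooth connected subvariety with $rK_S\sim0$, whose normal bundle $\cN$ has no higher cohomology. Then $\fS$ is smooth at $(S,0,\cO_S(1))$. If $\fM$ is the component through this point, then near $S$ the stack $Q_\fM(Z)$ is smooth and its virtual class is its fundamental class. In particular, if $\cN$ is acyclic, then $S$ is an isolated point contributing $1$.
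\end{proposition}

\begin{proof}
Let $\cA_S$ and $\cA_Z$ be the Atiyah algebras of $L=\cO_S(1)$ and $\cO_Z(1)$. There are exact sequences
\[
0\to\cA_Z|_S\to L^{\oplus(N+1)}\to\bigoplus_jL^{d_j}\to0,\qquad0\to\cA_S\to\cA_Z|_S\to\cN\to0 .
\]
The first, together with Kodaira vanishing, gives $H^i(\cA_Z|_S)=0$ for $i\geq2$. The second then gives $H^i(\cA_S)=0$ for $i\geq2$.

Triviality of $rK_S$ persists under deformation, so near our point $\fS$ is the stack of all deformations of $(S,L)$. It is therefore smooth of dimension $-\chi(\cA_S)$, and
\[
\vd=\chi(\cA_Z|_S)-\chi(\cA_S)=\dim H^0(\cN).
\]
Near $S$, the stack $Q_\fM(Z)$ is the Hilbert scheme of $Z$, which is smooth of this dimension. So the section of $V$ is transverse to the zero section there.
\end{proof}

\section{Toric sources}

In this last section we compute invariants for toric sources. We extend the torus action to the universal family, compare that family with a projective space of polynomials, and localize. For curves, this is the comparison between the graph space and the linear model used by Givental \cite{Gi}.

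\subsection{The torus action}

Let $\Lambda$ be the character lattice of a $k$-dimensional torus $T$, and let $P\subset\Lambda_{\mathbb R}$ be a lattice polytope of dimension $k$. Sums and products indexed by a polytope run over its lattice points. Let $(S_P,L_P)$ be the polarized toric variety of $P$. We take $\Delta$ to be its toric boundary, and mark the fixed point $p_v$ for each vertex $v$. The closure of this source determines a type, and we write $Q_P(Z)$ for the corresponding stack of quasimaps. Put $Q=Q_P(\PP^N)$, with universal family $\pi:\cS\to Q$.

The automorphism group of the source is $\tilde T=T\times\C^*$. Let
\[
W=H^0(S_P,L_P)^{\oplus(N+1)}=\Big\{\sum_{u\in P}x_u\chi^u\ :\ x_u=(x_{u,0},\ldots,x_{u,N})\in\C^{N+1}\Big\},
\]
and let $U\subset W$ be the open set where $x_v\neq0$ for all vertices $v$. Then $Q^\circ=[U/\tilde T]$ is a dense open substack of $Q$. The open orbits in the fibers over $Q^\circ$ form a dense open substack
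\[
\cS^\circ=[(U\times T)/\tilde T]=U/\C^*=:\PP U
\]
of $\cS$. The remaining fibers are the stable toric varieties of \cite{Al02}, and they arise from Mumford's construction \cite{Mu}.

\begin{lemma}\label{l:mumford}
Let $x:C^\circ\to U$ be a morphism, and let $g$ be the largest convex function on $P$ with $g(u)\leq\min_i\ord_0(x_{u,i})$ for all lattice points $u$. Make a base change so that $g$ is an integral affine function on each of its cells of linearity. Then the extension $C\to Q$ is given by $\Proj\bigoplus_mV_m$, where
\begin{equation}\label{e:mumford}
V_m=\bigoplus_{u\in mP}\cO_C\cdot t^{m\,g(u/m)}\chi^u .
\end{equation}
The $T$-fixed points of the central fiber correspond to the vertices $u$ of the cells, and $x_u\chi^u$ does not vanish at the point corresponding to $u$.
\end{lemma}

\begin{proof}
The family defined by \eqref{e:mumford} is the pullback along $t:C\to\A^1$ of the toric variety of the lattice polyhedron lying above the graph of $g$. The sheaf $L=\cO(1)$ is invertible and relatively ample, with $\pi_*L^m=V_m$. The central fiber is the reduced union of the toric varieties of the cells, and $\Delta+S_0$ is the toric boundary. So this is a family of sources, and the lc centers of its central fiber are the orbit closures.

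By the definition of $g$, the tuple $x$ extends to a section of $V_1^{\oplus(N+1)}$. At a vertex $u$ of a cell we have $g(u)=\min_i\ord_0(x_{u,i})$. Hence $x_u\chi^u$ is nonzero at the corresponding fixed point, while the other terms of $x$ vanish there. Every orbit closure contains a fixed point, so the central fiber is stable. By Lemma~\ref{l:separated} it is the limit.
\end{proof}

Every point of $Q$ is a limit of this kind.

\begin{lemma}\label{l:weights}
The weight decomposition over $Q^\circ$ extends to a decomposition $V_m=\bigoplus_{u\in mP}V_{m,u}$ into line bundles on $Q$. For $D$ sufficiently divisible, $V_{m,u}^{\otimes D}\cong V_{Dm,Du}$ is generated by the monomials of degree $Dm$ and weight $Du$ in the sections $x_{w,i}\in\Gamma(Q,V_{1,w})$.
\end{lemma}

\begin{proof}
By \eqref{e:mumford}, the projectors onto the weight spaces extend along every curve whose generic point lies in $Q^\circ$. They therefore have no poles, and they are regular because $Q$ is normal. Formula \eqref{e:mumford} also shows that multiplication $V_{m,u}^{\otimes D}\to V_{Dm,Du}$ is an isomorphism.

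At a given point of $Q$, choose a cell containing $u/m$, and write $u/m=\sum\lambda_ww$ as a convex combination of affinely independent vertices of that cell. There are finitely many lattice simplices in $P$, so one integer $D$ clears all the denominators which can occur. For each $w$ choose $i(w)$ such that $x_{w,i(w)}$ has order $g(w)$. The monomial $\prod_wx_{w,i(w)}^{Dm\lambda_w}$ has order $Dm\,g(u/m)$, so it generates $V_{Dm,Du}$ at the point.
\end{proof}

The decomposition is compatible with multiplication, since this is so over $Q^\circ$. Hence $T$ acts on $\cS=\Proj\bigoplus V_m$ over $Q$.

\begin{lemma}\label{l:phi}
The $x_{u,i}$, viewed as sections of $L$, define a $T$-equivariant morphism $\varphi:\cS\to\PP W$ with $\varphi^*\cO(1)=L$, extending the identification $\cS^\circ=\PP U$. For a vertex $v$ of $P$, let $\PP^N_v\subset\PP W$ be the fixed component on which only $x_v$ is nonzero. The fixed points of $\cS$ lying over $\PP^N_v$ form the section $p_v$, and $\varphi\circ p_v=ev_v$.
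\end{lemma}

\begin{proof}
On a fiber of $\pi$, the common zero locus of the $x_{u,i}$ is closed and $T$-invariant. By Lemma~\ref{l:mumford} it contains no fixed point, so it is empty. The fixed point corresponding to a vertex $u$ of a cell maps to $[x_u]\in\PP^N_u$. A vertex of $P$ is a vertex of every subdivision, and the remaining claims follow.
\end{proof}

\subsection{The mirror formula}

We identify $\Lambda_\Q$ with $H^2_T(\mathrm{pt})$, writing $u\mapsto\langle u,z\rangle$. The sign is chosen so that the hyperplane $\{x_{u,i}=0\}\subset\PP W$ has equivariant class $\xi+\langle u,z\rangle$, where $\xi$ is a lift of the hyperplane class. Homology of stacks is computed on coarse spaces.

The group $T$ acts trivially on $Q$ and $\pi$ is flat, so $\pi^*[Q_P(Z)]^{\vir}$ is an equivariant class. After tensoring with the field $\Q(z)$, it is the pushforward of a unique class on the fixed locus. By Lemma~\ref{l:phi}, the section $p_v$ is open and closed in that locus.

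\begin{definition}\label{d:J}
Let $\Psi_v(z)\cap[Q_P(Z)]^{\vir}$ be the component of this class on the section $p_v$. Regarding $ev_v$ as a map to $\PP^N$, set
\[
J^Z_{P,v}(z):=ev_{v*}\big(\Psi_v(z)\cap[Q_P(Z)]^{\vir}\big)\in H^*(\PP^N)\otimes\Q(z).
\]
\end{definition}

Where $\pi$ is smooth along $p_v$, the class $\Psi_v(z)$ is the inverse of the equivariant Euler class of the tangent space of the source. For $P=[0,e]$ and $v=0$ it is the usual descendant insertion $1/(z-\psi)$.

Consider the condition
\begin{equation}\label{e:star}
(N+1)\big(|P|-|P'|\big)>\sum_j\big(|d_jP|-|d_jP'|\big)
\end{equation}
for all nonempty lattice polytopes $P'\subsetneq P$. For fixed $P$ and $d_j$, it holds when $N$ is large.

\begin{proposition}\label{p:compare}
If \eqref{e:star} holds, then in the equivariant homology of $\PP W$,
\[
\varphi_*\pi^*\iota_*[Q_P(Z)]^{\vir}=\prod_j\prod_{u\in d_jP}\big(d_j\xi+\langle u,z\rangle\big)\cap[\PP W].
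\]
\end{proposition}

\begin{proof}
Let $R=\sum_j|d_jP|$ and take $D$ sufficiently divisible. For each $j$ and each lattice point $u\in d_jP$, choose a general polynomial $G_{j,u}$ on $W$ of degree $Dd_j$ and weight $Du$.

On $Q$, Lemma~\ref{l:weights} shows that $G_{j,u}$ is a general member of a base point free system of sections of $V_{d_j,u}^{\otimes D}$. These $R$ divisors therefore meet properly, in a cycle $\Gamma$ all of whose components meet $Q^\circ$. By \eqref{e:lefschetz}, the class of $\Gamma$ is $D^R\iota_*[Q_P(Z)]^{\vir}$. Every component of $\pi^*\Gamma$ meets $\cS^\circ$.

Stratify $\PP W$ by the convex hull $P'$ of the set of $w$ with $x_w\neq0$. The stratum of $P'$ has dimension $(N+1)|P'|-1$, and the stratum of $P$ is $\PP U$. If $u\in d_jP'$, then $u/d_j$ is a convex combination of vertices of $P'$, so the monomials of degree $Dd_j$ and weight $Du$ have no common zero on this stratum. The common zero locus of the $G_{j,u}$ thus meets the stratum in dimension at most
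\[
(N+1)|P'|-1-\sum_j|d_jP'| .
\]
For $P'=P$ this is $\dim\PP W-R$, and for $P'\neq P$ it is smaller by \eqref{e:star}. Hence the hypersurfaces $G_{j,u}=0$ meet properly, in an invariant cycle $\Gamma'$ all of whose components meet $\PP U$. Its equivariant class is $D^R$ times the right side of the proposition.

The cycles $\pi^*\Gamma$ and $\Gamma'$ are defined by the same equations on $\cS^\circ=\PP U$, and each is the closure of its restriction to this open set. Therefore $\varphi_*\pi^*\Gamma=\Gamma'$. Now divide by $D^R$.
\end{proof}

\begin{theorem}\label{t:mirror}
Suppose that \eqref{e:star} holds for every nonempty lattice polytope $P'\subsetneq P$. Then, with $h$ the hyperplane class of $\PP^N$,
\[
J^Z_{P,v}(z)=\frac{\prod_j\prod_{u\in d_jP}\big(d_jh+\langle u-d_jv,z\rangle\big)}{\prod_{u\in P,\,u\neq v}\big(h+\langle u-v,z\rangle\big)^{N+1}},
\qquad
\int_{[Q_P(Z)]^{\vir}}\kappa_{\vd}=\prod_jd_j^{\,|d_jP|}.
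\]
\end{theorem}

\begin{proof}
We compare the components along $\PP^N_v$ of the two sides of Proposition~\ref{p:compare}. By Lemma~\ref{l:phi}, the component of the left side is $J^Z_{P,v}(z)$. The component of the right side is its restriction to $\PP_v^N$ divided by the Euler class of the normal bundle. The class $\xi$ restricts to $h-\langle v,z\rangle$, and $\PP^N_v$ is cut out by the coordinates $x_{u,i}$ with $u\neq v$. This gives the first formula.

For the second, we compute
\begin{align*}
\int_{[Q_P(Z)]^{\vir}}\kappa_{\vd}
&=\int_{\PP W}\xi^{k+\vd}\cap\varphi_*\pi^*\iota_*[Q_P(Z)]^{\vir}\\
&=\int_{\PP W}\xi^{k+\vd}\prod_j(d_j\xi)^{|d_jP|}\\
&=\prod_jd_j^{\,|d_jP|}.
\end{align*}
The first equality is the projection formula together with $\varphi^*\cO(1)=L$. The second is Proposition~\ref{p:compare} at $z=0$. The third holds because $\vd=(N+1)|P|-k-1-\sum_j|d_jP|$.
\end{proof}

For toric del Pezzo surfaces, \eqref{e:star} follows from a bound which does not depend on the polarization.

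\begin{proposition}\label{p:surfaces}
Suppose that $S_P$ is a smooth surface with $-K_{S_P}$ nef. If $\sum_jd_j^2\leq N$, then \eqref{e:star} holds.
\end{proposition}

\begin{proof}
Let $\alpha(P')$ be the area of $P'$ and $b(P')$ its lattice perimeter, where a segment is regarded as having two edges. Pick's formula reads
\[
|dP'|=\alpha(P')d^2+\tfrac12b(P')d+1 .
\]

Since $-K_{S_P}$ is nef, its polygon $\Pi$ is a lattice polygon with the origin in its interior. The function $\eta(y)=-\min_{u\in\Pi}\langle u,y\rangle$ takes positive integer values on nonzero lattice vectors, and it equals $1$ on the primitive inner normals of $P$. For $P'\subset P$, sum over the edges of $P'$ the lattice length times the value of $\eta$ on the primitive inner normal. This sum is at least $b(P')$, with equality for $P'=P$. It is also the normalized mixed area of $P'$ and $\Pi$, which is monotone in $P'$. Hence $b(P')\leq b(P)$.

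Both $\alpha(P)-\alpha(P')$ and $b(P)-b(P')$ are therefore nonnegative, and Pick's formula gives
\[
|dP|-|dP'|\leq d^2\big(|P|-|P'|\big).
\]
If $P'\neq P$ then $|P|>|P'|$. Summing over $d=d_1,\ldots,d_c$ gives \eqref{e:star}.
\end{proof}

\end{document}
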